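\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\title{Breakdown without symmetry in the Hou--Luo model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Hou--Luo model for the boundary dynamics of the axisymmetric Euler equations. Existing proofs of singularity formation take the vorticity odd and the density even. We show that this symmetry is not needed. On the line, every single-well density with compatible vorticity breaks down in finite time, and so does every monotone front released from rest. On the circle we prove a local breakdown criterion that is stable under arbitrary small perturbations, and we deduce that stably singular data are dense in $C^0\times C^1$. The proof derives a Liouville-type inequality for the Lagrangian flow. Without symmetry the kernel in this inequality changes sign, and we control its negative part by the growth of the strain at a single particle.
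\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{The Hou--Luo model:} This article concerns the system
\begin{equation}\label{HL}
\omega_t+u\omega_x=\theta_x,\qquad \theta_t+u\theta_x=0,\qquad u_x=H\omega,
\end{equation}
on $\R$ or on $\T=\R/2\pi\mathbb Z$, where $H$ is the Hilbert transform. Luo and Hou \cite{LH} proposed it to explain the singularity that they had observed numerically for the axisymmetric Euler equations in a cylinder. The variable $x$ runs along the wall, $\omega$ is the angular vorticity, and $\theta$ is the square of the swirl. The same system models the Boussinesq equations along a boundary, with $\theta$ the density, and we use that name for $\theta$.

\paragraph{Known results on well-posedness and blowup of solutions:}
Smooth data give a unique smooth solution on a maximal interval $[0,T)$, and $T<\infty$ forces $\int_0^T\|u_x\|_\infty\,dt=\infty$; see Choi, Hou, Kiselev, Luo, \v Sver\'ak and Yao \cite{CHKLSY}. These authors also gave the first proof of breakdown. They assume that $\omega_0$ and $\theta_0'$ are odd, and nonnegative on a half-period or a half-line. A model with a simplified velocity law had been treated by Choi, Kiselev and Yao \cite{CKY}, and Do, Kiselev and Xu \cite{DKX} showed that the argument of \cite{CHKLSY} tolerates changes of the velocity law. Chen, Hou and Huang \cite{CHH} constructed, with computer assistance, an asymptotically self-similar singularity that is stable within the symmetric class. Huang, Qin, Wang and Wei \cite{HQWW} obtained a self-similar profile analytically, and further asymptotically self-similar solutions appear in the recent work of Huang and Li \cite{HuangLi}.

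As far as we know, every existing proof of breakdown for \eqref{HL} takes $\omega$ odd and $\theta$ even. The same parity is imposed in the work of Chen and Hou \cite{CH} on the Euler equations themselves. Parity fixes a stagnation point, and it folds the velocity kernel into the positive kernel $\ln|\frac{x+y}{x-y}|$. But it is a condition of infinite codimension. Continuous dependence on the data does not remove it, since it only bounds the lifespan of nearby solutions from below. This leaves the following question.

\begin{question}\label{question}
Does \eqref{HL} break down for smooth data with no symmetry? Does the set of smooth data that break down have nonempty interior?
\end{question}

\paragraph{Main Contributions:}
We answer both parts affirmatively. For $K\ge0$, call $(\omega_0,\theta_0)$ a \emph{$K$-well at $x_0$} on an interval containing $x_0$ if, throughout that interval,
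\begin{equation}\label{well}
(x-x_0)\,\omega_0(x)\ge0,\qquad (x-x_0)\,\theta_0'(x)\ge0,\qquad \int_{x_0}^x\omega_0\le K\big(\theta_0(x)-\theta_0(x_0)\big).
\end{equation}
The first two conditions are the sign conditions of \cite{CHKLSY} with parity dropped. Given these, for compactly supported $\omega_0$ the third holds with some $K$ if $\theta_0''(x_0)>0$. It holds with $K=0$ if $\omega_0=0$.

\begin{theorem*}[Theorem~\ref{criterion}(i) in Section~\ref{sec:criterion}]
Let $\omega_0,\theta_0'\in C_c^\infty(\R)$ with $\theta_0$ nonconstant, and suppose that $(\omega_0,\theta_0)$ is a $K$-well on $\R$ for some $K$ and $x_0$. Then the solution of \eqref{HL} breaks down in finite time.
\end{theorem*}

Placing $x_0$ outside the support of $\theta_0'$, we see that every monotone front released from rest breaks down. On the circle the sign conditions are needed only near one point, provided that the compression there is strong enough (Theorem~\ref{main}). This yields the second result.

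\begin{theorem*}[Corollary~\ref{dense} in Section~\ref{sec:circle}]
Let $(\bar\omega,\bar\theta)$ be any smooth data on $\T$ and let $\varepsilon>0$. There is a nonempty set of smooth data, open in the $C^1\times C^2$ topology and within distance $\varepsilon$ of $(\bar\omega,\bar\theta)$ in $C^0\times C^1$, all of whose solutions break down before time $\varepsilon$.
\end{theorem*}

The method has a parallel in the work of Bauer, Preston and Valletta on the EPDiff equation \cite{BPV1,BPV2}. They use a conservation law to close the equation for the flow. A sign condition on the Green function then gives an inequality of Liouville type, $\partial_t\ln\varrho(r)\le-\int_r^\infty f/\varrho$ with $f\ge0$, in which each particle is compressed by the momentum outside it. We derive such an inequality for the distance from a particle to the bottom of the well. The density makes the problem second order in time, as in \cite{CKY}.

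The new difficulty is that the sign condition on the kernel is false without parity: vorticity between a particle and the bottom of the well can push the two apart. We show that all terms of the wrong sign are controlled by a quadratic form $F$, and that $F$ is in turn bounded by the rate of growth of the strain at the bottom of the well. So either the strain grows quickly, or the comparison argument applies and forces it to grow. The positivity of $F$ is known \cite{BKP,SV}, and for odd vorticity it underlies the proof in \cite{CHKLSY}. What we add is its use as a bound for the asymmetric errors.

\paragraph{Future Directions:} We do not classify all data, and we do not describe the shape of the singularity. Section~\ref{sec:future} explains what is missing.

\section{Background}

\subsection{The model in Lagrangian coordinates}

On the line and on the circle, respectively, the velocity is
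\begin{equation}\label{BS}
u(x)=\frac1\pi\int_\R\ln|x-y|\,\omega(y)\,dy,\qquad u(x)=\frac1\pi\int_\T\ln\Big|2\sin\frac{x-y}2\Big|\,\omega(y)\,dy.
\end{equation}
All solutions are smooth, and on the line $\omega$ and $\theta_x$ have compact support. We bound the existence time of every such solution, so the proofs do not use the local theory.

To prepare for the periodic problem, we allow an external velocity $v$ on the line:
\begin{equation}\label{forced}
\omega_t+(u+v)\omega_x=\theta_x,\qquad \theta_t+(u+v)\theta_x=0,\qquad |v_x|\le L.
\end{equation}
Here $u$ is given by the first formula in \eqref{BS}. The field $v$ is smooth, and it need only be defined on an interval containing the supports and the particle $z(t)$ below. The system is invariant under the reflection $(\omega,\theta,u,v)(x)\mapsto(-\omega,\theta,-u,-v)(-x)$.

Let $\gamma(t,y)$ be the flow of $u+v$, and let $\rho=\gamma_y$. Integrating along trajectories gives the conservation law
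\begin{equation}\label{conservation}
\theta(t,\gamma(t,y))=\theta_0(y),\qquad \omega(t,\gamma(t,y))=\omega_0(y)+\theta_0'(y)\int_0^t\frac{dt'}{\rho(t',y)}.
\end{equation}

Until the end of Section~\ref{sec:criterion}, $(\omega,\theta)$ solves \eqref{forced} on $[0,T)$, and its initial value is a $K$-well at $x_0$ on $\R$. We normalize $\theta_0(x_0)=0$ and set
\[
z(t)=\gamma(t,x_0),\qquad s=x-z(t),\qquad \ell(t,y)=\gamma(t,y)-z(t).
\]
We regard $\omega$ and $\theta$ as functions of $s$. By \eqref{conservation}, $s\omega\ge0$ and $s\theta_s\ge0$ for all $t$. In particular $\omega$ and $\theta_s$ vanish at $s=0$.

\subsection{Strain transport formulation}

Define a nonnegative measure $\nu$, which has a smooth density, and two nonnegative numbers by
\[
d\nu=\frac{\omega}{\pi s}\,ds,\qquad U=\nu(\R)=-u_x(z),\qquad \Theta=\frac1\pi\int_\R\frac{\theta_s}{s}\,ds=\frac1\pi\int_\R\frac{\theta_0'(y)}{\ell(t,y)}\,dy.
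\]
Thus $U$ is the strain that $u$ exerts at the bottom of the well, and $\nu$ records where this strain comes from. Put
\[
q(s)=\frac{u(z+s)-u(z)}s,\qquad p(s)=\frac{v(z+s)-v(z)}s,\qquad F=\int_\R s\,q_s\,d\nu .
\]
Then $|p|\le L$, $|sp_s|\le2L$, and
\begin{equation}\label{elleq}
\partial_t\ln|\ell|=(q+p)(\ell).
\end{equation}

\begin{lemma}\label{transport}
For every interval $I$ of labels,
\begin{equation}\label{nueq}
\frac d{dt}\,\nu(\ell(t,I))=\frac1\pi\int_I\frac{\theta_0'}{\ell}\,dy+\int_{\ell(t,I)}s\,(q+p)_s\,d\nu .
\end{equation}
In particular,
\begin{equation}\label{Ueq}
U'\ge\Theta+F-2LU .
\end{equation}
\end{lemma}

\begin{proof}
Write $\nu(\ell(t,I))=\frac1\pi\int_I(\omega\circ\gamma)\,\rho\,\ell^{-1}\,dy$. By \eqref{conservation}, $\partial_t(\omega\circ\gamma)=\theta_0'/\rho$. By \eqref{elleq}, $\partial_t\ln(\rho/|\ell|)=(u+v)_x-(q+p)=s(q+p)_s$, evaluated at $s=\ell$.
\end{proof}

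The third condition in \eqref{well} also propagates.

\begin{lemma}\label{circulation}
Let $K(t)=e^{Lt}(K+t)$. Then $\int_0^s\omega\le K(t)\,\theta(s)$ for all $s$. Consequently $\|\omega\|_{L^1}\le K(t)\|\theta_0'\|_{L^1}$, and for $y>x_0$,
\begin{equation}\label{domination}
\nu\big((0,\ell(t,y))\big)\le\frac{K(t)}\pi\int_{x_0}^y\frac{\theta_0'(y')}{\ell(t,y')}\,dy'.
\end{equation}
\end{lemma}

\begin{proof}
By reflection we may take $y>x_0$. The circulation $\Gamma=\int_0^{\ell(t,y)}\omega\,ds$ satisfies
\[
\partial_t\Gamma=\theta_0(y)+\int_0^\ell\omega\,v_x\,ds+\frac1\pi\,\mathrm{p.v.}\!\int_0^\ell\!\!\int_\R\frac{\omega(s)\,\omega(s')}{s-s'}\,ds'\,ds .
\]
The part $0<s'<\ell$ of the double integral vanishes by antisymmetry. For $s'>\ell$, and also for $s'<0$, the quantities $\omega(s')$ and $s-s'$ have opposite signs. Hence $\partial_t\Gamma\le\theta_0(y)+L\Gamma$, and Gronwall's inequality gives $\Gamma\le K(t)\theta_0(y)$.

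For \eqref{domination}, apply the identity $\int_0^\ell f_s\,s^{-1}ds=f(\ell)\ell^{-1}+\int_0^\ell f\,s^{-2}ds$ to $f=\int_0^s\omega$ and to $f=\theta$.
\end{proof}

\section{A breakdown criterion for a single well}\label{sec:criterion}

The aim of this section is the following result. Part (i) is the theorem on the line, and part (ii) will be applied on the circle.

\begin{theorem}\label{criterion}
Let $(\omega,\theta)$ solve \eqref{forced} on $[0,T)$, with initial value a $K$-well on $\R$.
\begin{enumerate}
\item[(i)] If $v=0$ and $\theta_0$ is nonconstant, then $T<\infty$. More precisely, for every $t_0\in(0,T)$ we have $U(t_0)>0$ and
\[
\sqrt{K+T}\le\sqrt{K+t_0}+C\,U(t_0)^{-1/2},
\]
where $C$ is an absolute constant.
\item[(ii)] There are constants $U_*=U_*(K,L)$ and $C=C(K)$ such that, if $U(0)\ge U_*$, then
\[
T\le C\,U(0)^{-1/2},\qquad \int_0^TU^{1/4}\,dt\le C\,U(0)^{-1/4}.
\]
\end{enumerate}
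\end{theorem}

\subsection{Estimates for the kernel}

From \eqref{BS} and the identity $sq_s=u_x-q$ we obtain
\begin{equation}\label{kernels}
q(s)=-\int k(s/s')\,d\nu(s'),\qquad s\,q_s(s)=\mathrm{p.v.}\!\int h(s/s')\,d\nu(s'),
\end{equation}
where
\[
k(\sigma)=-\frac{\ln|1-\sigma|}{\sigma},\qquad h(\sigma)=k(\sigma)-\frac1{1-\sigma}.
\]
The pole of $h$ disappears on symmetrizing:
\[
\kappa(\sigma):=h(\sigma)+h(1/\sigma)=k(\sigma)+k(1/\sigma)-1 .
\]
These kernels satisfy
\begin{equation}\label{signs}
k,\,h\ge0\ \text{ for }\sigma<0,\qquad k\ge1\ \text{ for }0<\sigma<1,\qquad k,\,h,\,\kappa\ge-\sigma^{-1/2}\ \text{ for }\sigma>1 .
\end{equation}
Indeed, the first claim follows from $\ln(1+a)\ge a/(1+a)$ for $a>0$, and the second from $-\ln(1-\sigma)\ge\sigma$. For $\sigma>1$ we have $k\ge-\sigma^{-1}\ln\sigma\ge-\sigma^{-1/2}$, while $h\ge k$, and $\kappa\ge k$ by the second claim.

The kernel $k$ is negative for $\sigma>2$, which is the effect of asymmetry. The next lemma shows that $F$ controls this effect.

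\begin{lemma}\label{kernel}
We have $F\ge0$, and there is an absolute constant $C_1$ such that for all $\ell>0$,
\begin{align}
q(\ell)&\le-\nu((\ell,\infty))+C_1\sqrt F,\label{qbound}\\
\int_\ell^\infty s\,q_s\,d\nu&\ge-C_1F.\label{Wbound}
\end{align}
\end{lemma}

\begin{proof}
Let $w_j=\nu(\{2^j\le|s|<2^{j+1}\})$ for $j\in\mathbb Z$. We first show that
\begin{equation}\label{coercive}
F\ge\frac18\sum_jw_j^2 .
\end{equation}
Consider the quadratic form $F[\omega]=\frac1\pi\int\omega\,q_s\,ds$ on all $\omega\in C_c^\infty(\R)$ with $\omega(0)=0$, with no sign condition. The function $q$ is smooth, $q=O(|s|^{-1}\ln|s|)$ at infinity, and $sq_s=u_x-q\in L^2$. Hence $q_s\in L^1$ and $\int q_s=0$, which gives $H(sq_s)=sHq_s$. Therefore
\[
\omega=-Hu_x=-sHq_s-Hq .
\]
Since $H$ is antisymmetric, $\int sq_s\,Hq_s=\int q_s\,H(sq_s)=-\int sq_s\,Hq_s$, so this integral is zero. It follows that
\[
F[\omega]=\frac1\pi\int q\,Hq_s\,ds=\frac1\pi\|q\|_{\dot H^{1/2}}^2 .
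\]
This is a form of an identity in \cite{SV}; see also \cite{BKP}.

The odd part of $\omega$ produces the even part of $q$, and even and odd functions are orthogonal in $\dot H^{1/2}$. Hence $F[\omega]\ge F[\omega_{\rm odd}]$. The measure attached to $\omega_{\rm odd}$ is the even part of $\nu$. Let $\bar\nu\ge0$ be the image of $\nu$ under $s\mapsto|s|$. Symmetrizing in \eqref{kernels}, and writing $\sigma=s/s'$, we find
\[
F[\omega_{\rm odd}]=\frac14\iint\big(\kappa(\sigma)+\kappa(-\sigma)\big)\,d\bar\nu\,d\bar\nu
=\frac14\iint\Big[\Big(\sigma+\frac1\sigma\Big)\ln\Big|\frac{1+\sigma}{1-\sigma}\Big|-2\Big]\,d\bar\nu\,d\bar\nu .
\]
The bracket is invariant under $\sigma\mapsto1/\sigma$. For $0<\sigma<1$ it is at least $2\sigma^2$, because $\ln\frac{1+\sigma}{1-\sigma}\ge2\sigma$. So it is nonnegative, and it is at least $\frac12$ when $s$ and $s'$ lie in the same dyadic interval. This proves \eqref{coercive}.

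By \eqref{kernels} and \eqref{signs},
\[
q(\ell)+\nu((\ell,\infty))\le\int_0^\ell\sqrt{s'/\ell}\;d\nu(s')\le C\sup_jw_j ,
\]
and \eqref{qbound} follows from \eqref{coercive}.

For \eqref{Wbound}, write the left side as the integral of $h(s/s')\,d\nu(s')\,d\nu(s)$ over $s>\ell$. The region $s'<0$ contributes a nonnegative amount. On $0<s'<\ell$ the integrand is at least $-\sqrt{s'/s}$. After symmetrizing, the region $s'>\ell$ contributes the integral of $\kappa(s/s')\ge-\sqrt{s'/s}$ over $\ell<s'<s$. Altogether,
\[
\int_\ell^\infty s\,q_s\,d\nu\ge-\iint_{0<s'<s}\sqrt{s'/s}\;d\nu\,d\nu\ge-\sum_{i\le j}2^{(i+1-j)/2}w_iw_j\ge-C\sum_jw_j^2 ,
\]
and we use \eqref{coercive} again.
\end{proof}

\subsection{The comparison argument}

For $y>x_0$ let $W(t,y)=\nu((\ell(t,y),\infty))$ be the strain due to the particles beyond $y$. Combining \eqref{elleq} and \eqref{nueq} with Lemma~\ref{kernel} gives
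\begin{equation}\label{liouville}
\partial_t\ln\ell\le-W+C_1\sqrt F+L,\qquad \partial_tW\ge\frac1\pi\int_y^\infty\frac{\theta_0'}{\ell}\,dy'-C_1F-2LU .
\end{equation}
Apart from the terms in $F$ and $L$, this is a second-order version of the Liouville inequality of \cite{BPV2}. By \eqref{Ueq}, the terms in $F$ are small for as long as $U$ has not grown.

\begin{lemma}\label{growth}
There is an absolute constant $\varepsilon_0\in(0,\frac14)$ with the following property. Let $U_1=U(t_1)>0$, let $K_1>0$ satisfy $K_1\ge K(t_1)$, and put
\[
\delta=\frac{16}{U_1}\big(1+\sqrt{K_1U_1}\big).
\]
If $L\delta\le\varepsilon_0$ and $t_1+\delta<T$, then $U(t)=(1+\varepsilon_0)U_1$ for some $t\in[t_1,t_1+\delta]$.
\end{lemma}

\begin{proof}
Suppose that $U<(1+\varepsilon_0)U_1$ on $[t_1,t_1+\delta]$. Integrating \eqref{Ueq} gives
\begin{equation}\label{budget}
\int_{t_1}^{t_1+\delta}(\Theta+F)\,dt\le\varepsilon_0U_1+4LU_1\delta\le5\varepsilon_0U_1 .
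\end{equation}
After a reflection we may assume that $\nu((0,\infty))\ge U_1/2$ at time $t_1$. Choose $y_1>x_0$ with $W(t_1,y_1)=U_1/4$. Then $\nu((0,\ell(t_1,y_1)))\ge U_1/4$ at that time, and \eqref{domination} yields
\begin{equation}\label{seed}
\frac1\pi\int_{x_0}^{y_1}\frac{\theta_0'(y)}{\ell(t_1,y)}\,dy\ge\frac{U_1}{4K_1}.
\end{equation}

Now let $t\in[t_1,t_1+\delta]$ and $x_0<y\le y_1$. The second inequality in \eqref{liouville} and \eqref{budget} give
\[
W(t,y)\ge W(t,y_1)\ge\frac{U_1}4-(5C_1+4)\varepsilon_0U_1\ge\frac{U_1}8
\]
if $\varepsilon_0$ is small. We insert this in the first inequality in \eqref{liouville} and use $C_1\sqrt F\le U_1/16+4C_1^2F/U_1$. By \eqref{budget},
\[
\ln\frac{\ell(t,y)}{\ell(t_1,y)}\le-\frac{U_1}{16}(t-t_1)+(20C_1^2+1)\varepsilon_0\le-\frac{U_1}{16}(t-t_1)+\ln2 ,
\]
again if $\varepsilon_0$ is small. Together with \eqref{seed}, this shows that
\[
\Theta(t)\ge\frac{U_1}{8K_1}\,e^{U_1(t-t_1)/16}.
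\]
Integrate in time and compare with \eqref{budget}. With $a=K_1U_1$, the result is $e^{1+\sqrt a}\le1+\frac52\varepsilon_0a\le1+a$. This is false, since $e^{1+\sqrt a}\ge e(1+a/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
In case (i), \eqref{Ueq} gives $U'\ge\Theta>0$, so $U(t_0)>0$. In case (ii) take $t_0=0$. Put $U_n=(1+\varepsilon_0)^nU(t_0)$. Let $t_n$ be the first time in $[t_0,T)$ at which $U=U_n$, and let $t_n=T$ if there is no such time. Since $U$ is continuous on $[0,T)$, we have $t_n\to T$.

(i) We apply Lemma~\ref{growth} at time $t_n$ with $K_1=K+t_n$. It gives
\[
K+t_{n+1}\le K+t_n+\frac{16}{U_n}+16\sqrt{\frac{K+t_n}{U_n}}\le\Big(\sqrt{K+t_n}+\frac8{\sqrt{U_n}}\Big)^2 .
\]
If the lemma does not apply because its time interval reaches $T$, this inequality holds anyway, as $t_{n+1}\le T$. Taking square roots and summing over $n$ proves the claim.

(ii) Let $t_*=1/(1+L)$ and $K_1=e(K+1)$, so that $K(t)\le K_1$ for $t\le t_*$. Put $\delta_n=16U_n^{-1}(1+\sqrt{K_1U_n})$. If $U(0)\ge1$, then $\delta_n\le C(K)U_n^{-1/2}$. Choose $U_*\ge1$ so large that $\sum_n\delta_n\le\varepsilon_0t_*$. Then $L\delta_n\le\varepsilon_0$, and Lemma~\ref{growth} gives $t_{n+1}\le t_n+\delta_n$ by induction. Hence $T\le\sum_n\delta_n\le CU(0)^{-1/2}$. Since $U\le U_{n+1}$ on $[t_n,t_{n+1})$, we also get
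\[
\int_0^TU^{1/4}\,dt\le\sum_n\delta_nU_{n+1}^{1/4}\le CU(0)^{-1/4}.\qedhere
\]
\end{proof}

\begin{remark}
For $v=0$ and $\omega_0=0$, we obtain the explicit bound $T\le C\,\Theta(0)^{-1/2}$ with an absolute constant. To see this, suppose that $t_0=\Theta(0)^{-1/2}<T$ and put $a=t_0U(t_0)$. By \eqref{Ueq}, $\int_0^{t_0}\sqrt F\le\sqrt a$. Hence \eqref{liouville} and its reflection give $\Theta\ge e^{-C_1\sqrt a}\,\Theta(0)$ on $[0,t_0]$, and so $a\ge e^{-C_1\sqrt a}$. This bounds $a$ from below, and Theorem~\ref{criterion}(i) with $K=0$ gives $T\le Ct_0$.
\end{remark}

\section{Stable breakdown on the circle}\label{sec:circle}

We can now state the periodic result. Away from one point it requires only bounds on the data, with no sign or symmetry.

\begin{theorem}\label{main}
Given $r\in(0,\frac15]$ and $K,N>0$, there are constants $S_*$ and $C$ with the following property. Let $(\omega_0,\theta_0)$ be smooth on $\T$, let $x_0\in\T$, and suppose that
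\begin{enumerate}
\item[(a)] $(\omega_0-\omega_0(x_0),\theta_0)$ is a $K$-well at $x_0$ on $[x_0-5r,x_0+5r]$;
\item[(b)] $\|\theta_0'\|_{L^1}\le N$, and $|\omega_0-\omega_0(x_0)|+|\omega_0'|+|\theta_0'|+|\theta_0''|\le N$ outside $(x_0-r,x_0+r)$;
\item[(c)] $S:=-u_0'(x_0)\ge S_*$.
\end{enumerate}
Then the solution of \eqref{HL} breaks down at a time $T\le CS^{-1/2}$.
\end{theorem}

\begin{corollary}\label{dense}
For every smooth $(\bar\omega,\bar\theta)$ on $\T$ and every $\varepsilon>0$, there is a nonempty set of smooth data, open in $C^1\times C^2$ and within distance $\varepsilon$ of $(\bar\omega,\bar\theta)$ in $C^0\times C^1$, on which $T<\varepsilon$.
\end{corollary}

The plan is to treat everything outside the well as the external field $v$ in \eqref{forced}. This requires the solution to stay regular outside the well for a definite time, whatever happens inside it. We prove this in Section~\ref{sec:outer} under bootstrap assumptions, and we close the bootstrap in Section~\ref{sec:proof}.

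\subsection{Regularity away from the well}\label{sec:outer}

Adding a constant to $\omega$ does not change $u$, so we may assume that $x_0=0$ and $\omega_0(0)=0$. We identify $\T$ with $[-\pi,\pi]$. Now $\gamma$ is the flow of $u$, $z(t)=\gamma(t,0)$, and $D_t=\partial_t+u\partial_x$. Formula \eqref{conservation} still holds.

Let $V$ be a large constant, to be fixed below. For $0\le t\le r/V$, define
\[
a(t)=r+Vt\in[r,2r],\qquad \mathcal O_t=\{a(t)<|x|\le\pi\},\qquad d(t,x)=\min\{|x|-a(t),\,r\}.
\]
Let $\phi=\sin^2\frac{\pi d}{2r}$ on $\mathcal O_t$ and $\phi=0$ elsewhere. Then $\phi(t,\cdot)$ is bounded in $C^{1,1}(\T)$ by a constant depending only on $r$, and $\phi\ge(d/r)^2$ on $\mathcal O_t$. Set
\[
\mathcal E(t)=\int_\T\phi^2(\omega_x^2+\theta_{xx}^2)\,dx,\qquad M=3(K+1)N+2\pi(N+1)+1 .
\]
The bootstrap assumptions are
\begin{gather}
\|\omega\|_{L^1}\le M,\qquad |z|\le r/2,\label{H1}\\
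\sup_{\mathcal O_t}|\omega|\le N+1,\qquad \mathcal E\le2\pi N^2+1,\qquad \sup_{4r\le|y|\le\pi}|\gamma(t,y)-y|\le r/2.\label{H2}
\end{gather}
By (a) and (b), they hold with strict inequality at $t=0$.

\begin{lemma}\label{outer}
There are constants $C_0$, $V$ and $t_*\in(0,r/V]$, depending only on $r,K,N$, with the following property. If \eqref{H1} and \eqref{H2} hold on $[0,T')$ with $T'\le t_*$, then on this interval $|u_x|\le C_0/d$ in $\mathcal O_t$, and
\begin{equation}\label{improved}
\sup_{\mathcal O_t}|\omega|\le N+\tfrac12,\qquad \mathcal E\le2\pi N^2+\tfrac12,\qquad \sup_{4r\le|y|\le\pi}|\gamma(t,y)-y|\le r/4 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the velocity.} We claim that, for a constant $C_0$ independent of $V$,
\begin{equation}\label{velocity}
|u_x|\le\frac{C_0}d\ \text{ in }\mathcal O_t,\qquad \sgn(x)\,u\le C_0\ \text{ for }r\le|x|\le3r,\qquad |u|\le C_0\ \text{ for }|x|\ge3r .
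\end{equation}
For the first bound, fix $x\in\mathcal O_t$ and split the integral defining $H\omega(x)$ into three parts. The region $|y-x|\ge d/2$ contributes at most $CM/d$. The region $d^4/2\le|y-x|\le d/2$ contributes at most $C(N+1)\ln(1/d)$. On $|y-x|\le d/2$ we have $\phi\ge d^2/4r^2$, so $\omega_x$ has $L^2$ norm at most $C/d^2$ there. As the kernel is odd, the region $|y-x|\le d^4/2$ therefore contributes at most $C\,(d^4)^{1/2}d^{-2}=C$.

For the second bound, note that \eqref{conservation}, \eqref{H1} and \eqref{H2} give $\omega\ge0$ on $[z,\gamma(t,5r)]\supset[r/2,9r/2]$. The kernel in \eqref{BS} is at most $\ln2$ everywhere, and it is bounded for $|y-x|\ge r/2$. Thus $u(x)\le CM$ for $r\le x\le3r$. The case of negative $x$ follows by reflection. The third bound holds because $|\omega|\le N+1$ within distance $r$ of $x$.

The third bound gives the last inequality in \eqref{improved} if $C_0t_*\le r/4$.

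\emph{Step 2: pointwise bounds.} Take $V\ge4C_0$. By \eqref{velocity}, the quantity $|x|-a(t)$ decreases along trajectories at rate at least $V/2$ whenever it lies in $[0,r]$. Hence a trajectory that lies in $\mathcal O_t$ at time $t$ was in $\mathcal O_{t'}$ at all earlier times $t'$. Along it, $d=r$ on an initial time interval, possibly empty, and $D_td\le-V/2$ afterwards. Since $t\le r/V$, it follows that
\[
\int_0^t\frac{dt'}d\le\frac1V+\frac2V\ln\frac r{d(t)},\qquad \int_0^t\Big(\frac rd\Big)^{1/2}dt'\le\frac{5r}V .
\]
From $D_t\theta_x=-u_x\theta_x$ and $D_t\omega=\theta_x$ we get
\begin{equation}\label{pointwise}
|\theta_x|\le2N\Big(\frac rd\Big)^{1/2},\qquad |\omega|\le N+\frac{10Nr}V\qquad\text{in }\mathcal O_t .
\end{equation}
This proves the first inequality in \eqref{improved} if $V\ge20Nr$.

\emph{Step 3: the weighted energy.} We have
\[
D_t\omega_x=-u_x\omega_x+\theta_{xx},\qquad D_t\theta_{xx}=-2u_x\theta_{xx}-u_{xx}\theta_x,\qquad D_t\phi^2\le-\frac{\pi V}r\cot\Big(\frac{\pi d}{2r}\Big)\phi^2 .
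\]
Therefore
\[
\mathcal E'\le\int_{\mathcal O_t}\Big[-\frac{\pi V}r\cot\frac{\pi d}{2r}+3|u_x|+\theta_x^2+1\Big]\phi^2(\omega_x^2+\theta_{xx}^2)\,dx+\|\phi u_{xx}\|_{L^2}^2 .
\]
By \eqref{velocity} and \eqref{pointwise}, $3|u_x|+\theta_x^2\le C/d\le C(1+\cot\frac{\pi d}{2r})$, with $C$ independent of $V$. We now fix $V$ so large that the bracket is bounded above by a constant.

For the last term, an integration by parts gives
\[
\phi u_{xx}=H(\phi\omega_x)-\frac1{2\pi}\int_\T\partial_y\Big[(\phi(x)-\phi(y))\cot\frac{x-y}2\Big]\,\omega(y)\,dy .
\]
The kernel here is bounded because $\phi\in C^{1,1}$. Hence $\|\phi u_{xx}\|_{L^2}\le\mathcal E^{1/2}+CM$, and so $\mathcal E'\le C$. Since $\mathcal E(0)\le2\pi N^2$, the remaining inequality in \eqref{improved} holds if $t_*$ is small.
\end{proof}

\subsection{Proof of breakdown}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Constants depend only on $r,K,N$. Let $t_*$ be as in Lemma~\ref{outer}; we will decrease it once more. Let $T'$ be the supremum of the times $t'\le\min\{T,t_*\}$ such that \eqref{H1} and \eqref{H2} hold on $[0,t')$. Then $T'>0$, and we work on $[0,T')$.

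Fix an even cutoff $\chi_0\in C_c^\infty(-5r,5r)$ that is nonincreasing in $|y|$ and equals $1$ on $[-4r,4r]$. Transport it by setting $\chi\circ\gamma=\chi_0$, and put
\[
\omega^\inn=\chi\omega,\qquad \omega^\out=(1-\chi)\omega,\qquad \theta^\inn(t,x)=\int_{z(t)}^x\chi\,\theta_x .
\]
We regard $\omega^\inn$ and $\theta^\inn_x$ as functions on $\R$. By \eqref{H2} they are supported in $(-2,2)$. Let $u^\inn$ be the velocity of $\omega^\inn$ on the line, and let $v=u-u^\inn$ on $(-2,2)$. Since $D_t\chi=0$, the pair $(\omega^\inn,\theta^\inn)$ solves \eqref{forced} with this $v$. Its initial value is a $K$-well on $\R$. Indeed, $\chi_0$ is an average of indicator functions of intervals centered at $0$, so multiplying $\omega_0$ and $\theta_0'$ by $\chi_0$ preserves \eqref{well}.

Next we bound $v_x$. The function $1-\chi$ is carried by trajectories that stay in $|x|\ge7r/2$, where $d=r$ and $\phi=1$. Along them $|u_x|\le C_0/r$, so $|\chi_x|\le C$. With \eqref{H2} this gives $\|\omega^\out\|_{H^1}\le C$. Since
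\[
v_x=H\omega^\out+\frac1\pi\int_{-2}^2\Big(\frac12\cot\frac{x-y}2-\frac1{x-y}\Big)\omega^\inn(y)\,dy ,
\]
where $H$ is the periodic transform and the kernel is bounded, we obtain $|v_x|\le L$ on $(-2,2)$. The constant $L$ depends only on $r,K,N$. We decrease $t_*$ so that $t_*\le1/(1+L)$.

Let $U=-u^\inn_x(z)$. Then $U(0)\ge S-L\ge S/2$ if $S_*$ is large. For $S_*$ large, Theorem~\ref{criterion}(ii) applies on $[0,T')$ and yields
\begin{equation}\label{short}
T'\le CS^{-1/2}<t_*,\qquad \int_0^{T'}U^{1/4}\,dt\le CS^{-1/4}.
\end{equation}

It remains to improve \eqref{H1}. By Lemma~\ref{circulation},
\[
\|\omega\|_{L^1}\le e(K+1)N+2\pi(N+1)\le M-1 .
\]
By \eqref{BS} and H\"older's inequality,
\[
|z'|=|u(z)|\le C+C\int\frac{|\omega^\inn|}{|x-z|^{1/4}}\,dx\le C+CM^{3/4}U^{1/4}.
\]
So \eqref{short} gives $|z|\le CS^{-1/4}\le r/4$ if $S_*$ is large.

Together with \eqref{improved}, this improves every bootstrap assumption by a fixed margin. If $T'<T$, the assumptions would persist beyond $T'<t_*$ by continuity, contradicting the definition of $T'$. Hence $T=T'\le CS^{-1/2}$.
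\end{proof}

\begin{proof}[Proof of Corollary~\ref{dense}]
Translate so that $\bar\theta'(0)=0$. Let $\zeta\in C_c^\infty(-2,2)$ be even, with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. For $\lambda>0$ put
\[
g_\lambda(x)=\frac{x\,\zeta(x)}{\sqrt{x^2+\lambda^2}},\qquad \omega_0=\bar\omega+\alpha g_\lambda,\qquad \theta_0=\bar\theta+\alpha\int_0^xg_\lambda,\qquad \alpha=\frac\varepsilon5 .
\]
These data are smooth and periodic, and they lie within $4\alpha<\varepsilon$ of $(\bar\omega,\bar\theta)$ in $C^0\times C^1$.

Let $R=\|\bar\omega'\|_\infty+\|\bar\theta''\|_\infty$. Fix $r\le\frac15$ with $\alpha/(6r)\ge2R$, and take $\lambda\le r$. On $[-5r,5r]$ we have $\alpha g_\lambda(x)/x\ge\alpha/(6r)$. Hence both quotients
\begin{equation}\label{quotients}
\frac{\omega_0(x)-\omega_0(0)}x,\qquad \frac{\theta_0'(x)}x
\end{equation}
lie between $\frac12$ and $\frac32$ times $\alpha g_\lambda(x)/x$. They are therefore positive, with ratio at most $3$. Condition (b) holds strictly, even outside $(-r/2,r/2)$, with a constant $N$ independent of $\lambda$. Finally,
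\[
-u_0'(0)=-H\bar\omega(0)+\frac\alpha{2\pi}\int_\T g_\lambda(y)\cot\frac y2\,dy\longrightarrow\infty\qquad\text{as }\lambda\to0 .
\]
Fix $\lambda$ so small that $S=-u_0'(0)$ satisfies $S>S_*$ and $CS^{-1/2}<\varepsilon$, where $S_*$ and $C$ come from Theorem~\ref{main} with parameters $r$, $K=4$ and $N$.

Now let $(\tilde\omega,\tilde\theta)$ be any smooth data close to $(\omega_0,\theta_0)$ in $C^1\times C^2$. Since $\theta_0''(0)>0$, the function $\tilde\theta'$ has a zero $\tilde x$ close to $0$. The quotients $(\tilde\omega(\tilde x+x)-\tilde\omega(\tilde x))/x$ and $\tilde\theta'(\tilde x+x)/x$ are averages of $\tilde\omega'$ and $\tilde\theta''$, so they are uniformly close to \eqref{quotients} on $[-5r,5r]$. Thus they are positive with ratio at most $4$, which gives (a) at $\tilde x$. Condition (b) persists as well. So do the two strict inequalities for $S$, because $H$ maps $C^1(\T)$ boundedly into $C^{1/2}(\T)$. Theorem~\ref{main} now gives $T<\varepsilon$ on a whole neighborhood of $(\omega_0,\theta_0)$.
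\end{proof}

For $\bar\omega=\bar\theta=0$, the data $(\omega_0,\theta_0)$ above have the parity and signs required in \cite{CHKLSY}. Their breakdown therefore survives all small perturbations, including those that destroy both the parity and the global sign conditions.

\subsection{Towards breakdown for general data}\label{sec:future}

Our results answer Question~\ref{question}, but they stop short of a classification. On the line we need the sign conditions everywhere, and on the circle we need a large initial strain. In particular, we do not show that every symmetric solution of \cite{CHKLSY} is stable, and we do not know whether every nonconstant periodic density breaks down.

The obstacle is vorticity of the wrong sign. Lemmas~\ref{circulation} and~\ref{kernel} fail if such vorticity concentrates next to the particles that carry the strain, and Lemma~\ref{outer} excludes this only for a short time. A bound on such concentration over long times would be the natural next step.

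Finally, the argument bounds the lifespan without locating the singularity. It would be interesting to know whether asymmetric solutions approach the symmetric profile of \cite{CHH}, or whether the one-sided fronts covered by Theorem~\ref{criterion} select a different one.

\end{document}
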